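\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Cc}{C^\infty_{\rm comp}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Quasi-resonances and sign-changing perturbations]{Helmholtz quasi-resonances are unstable under perturbations of the wave speed with non-zero averages along trapped rays}
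\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Helmholtz equation in $\R^d$ at frequency $k$, with smooth coefficient $n+z\psi$ depending on a parameter $z$. For single-signed $\psi$ controlling the trapped rays, Spence, Wunsch, and Zou showed that the solution operator has $O(k^{d+1+\epsilon})$ poles in a disc of the $z$-plane, and has norm $O(k^{5(d+1)/2+\epsilon})$ for most small real $z$. We replace both exponents by $d$, which is optimal, and we allow $\psi$ to change sign.

The bound on the poles holds for every $\psi$. The bound on the norm holds if the averages of $\psi$ over closed pseudo-orbits in the trapped set stay away from zero. This condition characterises the pairs $(n,\psi)$ near which such bounds hold: if it fails, then an arbitrarily small $C^1\times C^0$ change of $(n,\psi)$ produces quasi-resonances that persist for all $|z|\leq k^{-\epsilon}$.
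\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main results}

Let $d\geq2$, write $B_r:=\{x\in\R^d:|x|<r\}$, and fix $R>0$. Let $\cA$ be the set of pairs $(n,\psi)$ of smooth real functions such that $n>0$ and both $1-n$ and $\psi$ have compact support in $B_R$. For $k>0$, $z\in\R$, and $f\in L^2_{\rm comp}(\R^d)$, the problem
\begin{equation}\label{eq:Helm}
(-k^{-2}\Delta-n-z\psi)u=f,\qquad (k^{-1}\partial_r-i)u=o(r^{(1-d)/2})\ \text{ as } r=|x|\to\infty,
\end{equation}
has exactly one solution, which we denote by $\cR(k,z)f$. Functions satisfying the second condition in \eqref{eq:Helm} are called \emph{outgoing}. For $\chi\in\Cc(\R^d)$, the family $z\mapsto\chi\cR(k,z)\chi$ has a meromorphic extension to $\C$ \cite[Lemmas 2.1 and 2.2]{SWZ}. Norms without subscripts are $L^2$ norms or $L^2\to L^2$ norms.

Let $\varphi_t$ be the flow $\dot x=2\xi$, $\dot\xi=\nabla n(x)$ on $T^*\R^d$. A \emph{ray} is an orbit in $\Sigma:=\{|\xi|^2=n(x)\}$, and the \emph{trapped set} $K$ is the union of the bounded rays. Since rays are straight lines outside a ball smaller than $B_R$, the set $K$ is a compact subset of $T^*B_R$. For $\zeta\in T^*\R^d$, put
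\[
I_T(\zeta):=\int_0^T\psi\big(x(\varphi_t(\zeta))\big)\,dt .
\]

\begin{definition}[The averaging condition]\label{def:avg}
An \emph{$\epsilon$-chain} is a sequence $\zeta_0,\dots,\zeta_m$ in $K$, with $m\geq1$, such that $|\varphi_1(\zeta_j)-\zeta_{j+1}|<\epsilon$ for $0\leq j<m$. If $\zeta_m=\zeta_0$, it is an \emph{$\epsilon$-loop} based at $\zeta_0$, and its \emph{mean} is $m^{-1}\sum_{j=0}^{m-1}I_1(\zeta_j)$. The pair $(n,\psi)$ satisfies the \emph{averaging condition} if there is an $\epsilon>0$ such that the mean of every $\epsilon$-loop has absolute value at least $\epsilon$.
\end{definition}

The means may have different signs on different parts of $K$. A simple sufficient condition (see Lemma \ref{lem:open}) is that
\begin{equation}\label{eq:simple}
\text{for some $T>0$, the function $I_T$ has no zero on $K$.}
\end{equation}

\begin{theorem}[Main result]\label{thm:main}
Let $(n,\psi)\in\cA$.

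(a) Given $k_0,\rho>0$, there is a $C_1>0$ such that, for all $k\geq k_0$ and $\chi\in\Cc(\R^d)$, the family $z\mapsto\chi\cR(k,z)\chi$ has at most $C_1k^d$ poles in $\{z\in\C:|z|<\rho\}$. This remains true if $n$ is only Lipschitz and $\psi$ is only bounded.

(b) If the averaging condition holds, then there is a $\rho>0$ with the following property. Given $k_0,L>0$ and $\chi\in\Cc(\R^d)$, there is a $C_2>0$ such that
\begin{equation}\label{eq:weak}
\big|\{z\in J:\|\chi\cR(k,z)\chi\|>t\}\big|\leq C_2\big(|J|+k^{-1}\big)\frac{k^d}{t}
\end{equation}
for all $k\geq k_0$, all $0<t\leq k^L$, and all intervals $J\subset(-\rho,\rho)$. In particular, given also $\delta>0$ and $N\geq0$, there are $C_3>0$ and sets $S_k$ with $|S_k|\leq\delta k^{-N}$ such that
\begin{equation}\label{eq:main}
\|\chi\cR(k,z)\chi\|\leq\frac{C_3}{\delta}\,k^{d+N}\quad\text{ for all }k\geq k_0\text{ and }z\in(-\rho,\rho)\setminus S_k .
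\end{equation}
\end{theorem}

The number $\rho$ in Part (b) is small only because the hypothesis is made at $z=0$. If $(n+z\psi,\psi)$ lies in $\cA$ and satisfies the averaging condition for each $z$ in a compact interval, then Part (b) holds on that whole interval, by compactness.

The next result is a converse to Part (b).

\begin{theorem}[Stable quasi-resonances]\label{thm:converse}
Suppose that $(n,\psi)\in\cA$ does not satisfy the averaging condition. Then there are pairs $(\widetilde n,\widetilde\psi)\in\cA$, with $\|\widetilde n-n\|_{C^1}+\|\widetilde\psi-\psi\|_{C^0}$ arbitrarily small, whose solution operator $\widetilde\cR$ has the following property. There is a sequence $k_j\to\infty$ such that, given $\epsilon,L>0$, for all sufficiently large $j$,
\[
\|1_{B_R}\widetilde\cR(k_j,z)1_{B_R}\|\geq k_j^L\quad\text{ for all }z\in[-k_j^{-\epsilon},k_j^{-\epsilon}].
\]
\end{theorem}

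\begin{corollary}[Characterisation]\label{cor:iff}
Give $\cA$ the $C^1\times C^0$ topology. For $(n,\psi)\in\cA$, the following are equivalent.

(i) The pair $(n,\psi)$ satisfies the averaging condition.

(ii) The conclusion of Part (b) of Theorem \ref{thm:main} holds for every pair in a neighbourhood of $(n,\psi)$.

(iii) For every pair in a neighbourhood of $(n,\psi)$ there are $\rho,M,N>0$ such that, for all large $k$, the bound $\|1_{B_R}\cR(k,z)1_{B_R}\|\leq k^M$ holds for $z\in(-\rho,\rho)$ outside a set of measure at most $k^{-N}$.
\end{corollary}

\begin{proof}
The averaging condition is open (Lemma \ref{lem:open}), so (i) implies (ii). Clearly (ii) implies (iii), and (iii) implies (i) by Theorem \ref{thm:converse}.
\end{proof}

Finally, the exponents in Theorem \ref{thm:main} cannot be lowered, even for $\psi\geq0$.

\begin{theorem}[Optimality]\label{thm:sharp}
There is a pair $(n,\psi)\in\cA$, with $\psi\geq0$ and $\psi=1$ on a ball containing $\supp(1-n)$, that has the following property. Given $\rho>0$, there are $c>0$ and $k_j\to\infty$ such that $z\mapsto1_{B_R}\cR(k_j,z)1_{B_R}$ has at least $ck_j^d$ distinct poles in $\{|z|<\rho\}$ and, for each $L\geq d$ and all sufficiently large $j$,
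\[
\big|\{z\in(-\rho,\rho):\|1_{B_R}\cR(k_j,z)1_{B_R}\|>t\}\big|\geq c\,\frac{k_j^d}{t}\quad\text{ for }k_j^d\leq t\leq k_j^L .
\]
\end{theorem}

\subsection{Application to quasi-resonances, and comparison with earlier results}

When rays are stably trapped, $\|\chi\cR(k,0)\chi\|$ can grow faster than any power of $k$ along a sequence of frequencies, the \emph{quasi-resonances}; see, e.g., \cite{Ra}. Lafontaine, Spence, and Wunsch \cite{LSW} proved that the growth is polynomial for most $k$; for a later improvement of their exponent, see \cite{CS}.

The closest work to ours is that of Spence, Wunsch, and Zou \cite{SWZ}, who fixed $k$ and varied the wave speed. Their Theorem 1.1 concerns single-signed $\psi$ that are bounded below by a positive constant on a set met by every backward-trapped ray. Such a $\psi$ satisfies \eqref{eq:simple}, by compactness of $K$. Under this hypothesis they obtained Part (a) with $k^{d+1+\epsilon}$ in place of $k^d$, and \eqref{eq:main} with $k^{5(d+1)/2+N+\epsilon}$ in place of $k^{d+N}$.

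The averaging condition allows large negative values of $\psi$ on trapped rays. For example, $\partial_{x_1}n=\dot\xi_1$ along a ray, so its integrals along trapped rays are bounded. Hence one can add any multiple of $\partial_{x_1}n$ to a $\psi$ satisfying \eqref{eq:simple}, and \eqref{eq:simple} still holds, with a larger $T$.

On the other hand, it is not enough that $\psi$ be positive somewhere on each trapped ray. Let $d=2$, let $n$ be radial with a circular ray, and let $\psi=x_1$ near the projection of $K$. Every trapped ray winds around the origin, and so meets $\{\psi>0\}$. This property persists under small $C^1\times C^0$ perturbations. But $\psi$ has average zero on the circular ray, and so Theorem \ref{thm:converse} applies.

We point out three limitations. First, Theorem \ref{thm:converse} is about nearby pairs. It cannot be expected for $(n,\psi)$ itself, since under weak trapping polynomial bounds hold even with $\psi=0$; see \cite[Chapter 6]{DZ}. Second, it rules out polynomial bounds off sets of measure $k^{-N}$ for every $N>0$, but it says nothing about $N=0$. Third, we do not treat the discontinuous coefficients of \cite[Theorem 1.2]{SWZ}.

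\subsection{The ideas behind the proofs}

For Part (a), we view the poles as reciprocals of eigenvalues of $\cR(k,0)\psi$ and estimate them by singular values. Only $O(k^{d-1})$ singular values of the cut-off solution operator exceed $k$. Each is at most $e^{Ck}$, by the bound of Burq \cite{Bu} as extended by Datchev \cite{Da} and Shapiro \cite{Sh}. The logarithm of their product is therefore $O(k^d)$.

The proof of Part (b) has three ingredients.
\begin{enumerate}
\item If all the means are positive, then $\langle\psi u,u\rangle\geq c\|u\|^2$ for good quasimodes $u$. We prove this with defect measures, in the manner of \cite[\S3]{SWZ}. Positivity on average was used in place of pointwise positivity by Royer \cite{Ro}, for an absorption index of variable sign. It follows that the imaginary part of the solution operator is bounded below by $-k$ when $0\leq\Im z\leq c/k$.
\item We compress to a space of dimension $O(k^{d-1})$ and apply a matrix form of Kolmogorov's weak-$L^1$ inequality. Such inequalities for dissipative operators are well known in the theory of random Schr\"odinger operators; see \cite[\S3]{AENSS}. This step takes the place of the semiclassical maximum principle in \cite{SWZ}.
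\item When means of both signs occur, we damp one part of the trapped set at a time and glue the two estimates. The gluing needs a square-root gain, of the kind found by Datchev and Vasy \cite{DV}. We prove this gain everywhere outside the chain-recurrent set of Conley \cite{Co}.
\end{enumerate}

For Theorem \ref{thm:converse}, we turn a loop of small mean into a closed ray by a $C^1$-small change of $n$; compare Rifford's closing lemma \cite{Ri}. We then build a Gaussian beam along this ray, as in \cite{Ra}, choosing the Taylor series of $\widetilde n$ so that the frequency of the beam is independent of $z$ to all orders. Theorem \ref{thm:sharp} uses explicit quasimodes, and the argument of Tang and Zworski \cite{TZ} to pass from quasimodes to poles.

\subsection{Discussion in the context of uncertainty quantification}

Under the averaging condition, let $z$ be uniformly distributed on an interval $J\subset(-\rho,\rho)$ of length at least $1/k$. By \eqref{eq:weak}, the norm of the solution operator exceeds $t\leq k^L$ with probability $O(k^d/t)$. Thus an uncertainty of size $1/k$ in the wave speed is already enough to remove a quasi-resonance with high probability. Part (a) also improves \cite[Corollary 1.3]{SWZ}: for every $\psi$, the solution operator is holomorphic in the disc of radius $c\delta k^{-d}$ about each $z_0\in(-\rho,\rho)$ outside a set of measure $\delta<1$.

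\subsection{Outline of the paper}

Section \ref{sec:prelim} collects estimates for outgoing solutions and counts quasimodes. Part (a) of Theorem \ref{thm:main} is proved in \S\ref{sec:poles}. Section \ref{sec:dyn} deals with the dynamics, and Part (b) is proved in \S\ref{sec:real}. Theorems \ref{thm:converse} and \ref{thm:sharp} are proved in \S\ref{sec:converse} and \S\ref{sec:sharp}. Appendix \ref{app} states the standard results that we use, labelled (A1)--(A7).

\section{Results about outgoing solutions and quasimodes}\label{sec:prelim}

In this section $n>0$ need only be Lipschitz and $\psi$ bounded. Let $h:=k^{-1}\leq k_0^{-1}$ and
\[
P_z:=-h^2\Delta-n-z\psi .
\]
Inner products are linear in the first argument. The free outgoing resolvent $\cR_0:=(-h^2\Delta-1-i0)^{-1}$ satisfies the classical bound
\begin{equation}\label{eq:free}
\|\cR_0f\|_{L^2(B_r)}+\|h\nabla\cR_0f\|_{L^2(B_r)}\leq C_rh^{-1}\|f\|\quad\text{ for }f\in L^2(B_r).
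\end{equation}

Let $Q=Q(h)$ be an operator on $L^2(B_R)$, bounded uniformly in $h$. It acts on functions on $\R^d$ by restriction and extension by zero. We consider the damped problem
\begin{equation}\label{eq:damped}
(P_z-ihQ^*Q)u=f,\qquad f\in L^2(B_R),\qquad u\in H^2_{\rm loc}(\R^d)\text{ outgoing},
\end{equation}
for $z\in\C$. It is equivalent to $u=\cR_0\big(f+(n-1+z\psi+ihQ^*Q)u\big)$, which is a Fredholm equation of the second kind on $L^2(B_R)$. On the open set of $z$ for which solutions are unique, we therefore obtain a holomorphic family of compact operators
\[
T_Q(z):L^2(B_R)\to L^2(B_R),\qquad T_Q(z)f:=u|_{B_R},
\]
which satisfies
\begin{equation}\label{eq:resid}
T_Q(z)-T_Q(w)=(z-w)T_Q(w)\psi T_Q(z)=(z-w)T_Q(z)\psi T_Q(w).
\end{equation}
When $Q=0$ we write $T(z)=1_{B_R}\cR(k,z)1_{B_R}$.

Fix $\phi\in\Cc(B_{R+3};[0,1])$ with $\phi=1$ on $B_{R+2}$, and let $\Omega:=\{R+1<|x|<R+4\}$. For a solution $u$ of \eqref{eq:damped}, we always write
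\begin{equation}\label{eq:v}
v:=\phi u,\quad g:=-[h^2\Delta,\phi]u,\quad\text{ so that }\quad(P_z-ihQ^*Q)v=f+g .
\end{equation}
The flux $\cF:=h\Im\int_{|x|=r}\overline u\,\partial_ru$ is independent of $r>R$ and is non-negative.

\begin{lemma}[Estimates for outgoing solutions]\label{lem:out}
Every solution of \eqref{eq:damped} satisfies
\begin{gather}
\Im\langle u,f\rangle=(\Im z)\langle\psi u,u\rangle+h\|Qu\|^2+h\cF,\label{eq:Green}\\
\|u\|_{L^2(B_r)}\leq C_r\|v\|\ \text{ for each }r>0,\qquad\|g\|\leq Ch\|u\|_{L^2(\Omega)},\label{eq:ext}\\
\|u\|^2_{L^2(\Omega)}\leq C\cF+Ce^{-c/h}\|v\|^2.\label{eq:flux}
\end{gather}
\end{lemma}

\begin{proof}
The first statement is Green's identity. Take $\phi_1\in\Cc(B_{R+1})$ equal to one near $\overline{B_R}$. Then $(1-\phi_1)u=\cR_0[h^2\Delta,\phi_1]u$. Hence \eqref{eq:ext} follows from \eqref{eq:free} and the interior estimate for $h\nabla u$ in $\{|x|>R\}$, where $(h^2\Delta+1)u=0$.

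The bound \eqref{eq:flux} is of the type in \cite[\S2]{Bu}. To prove it, expand $r^{(d-1)/2}u$ for $r>R$ in orthonormal spherical harmonics. Each coefficient $w(r)$ is a multiple of $r^{1/2}H^{(1)}_\nu(r/h)$, and solves
\[
h^2w''=(\mu r^{-2}-1)w,\qquad\mu=h^2(\nu^2-1/4).
\]
As $r\to\infty$, both $|w|^2$ and $|hw'|^2$ tend to the same limit $a$, and $\cF$ is the sum of these limits. By Nicholson's formula \cite[\S13.74]{Wa}, $|w|^2$ is non-decreasing if $\mu<0$ and non-increasing if $\mu\geq0$.

If $\mu<0$, then $|w|^2\leq a$. If $0\leq\mu\leq(R+\frac12)^2$, then $|hw'|^2+(1-\mu r^{-2})|w|^2$ is non-decreasing with limit $2a$, so $|w|^2\leq Ca$ for $r\geq R+1$. If $\mu>(R+\frac12)^2$, put $r_1:=R+\frac14$. On $(R,r_1]$ we have $(|w|^2)''\geq c^2h^{-2}|w|^2$ and $(|w|^2)'\leq0$, and so $|w(r)|^2\geq|w(r_1)|^2\cosh(c(r_1-r)/h)$. Therefore $|w(r)|^2\leq Ce^{-c'/h}\int_R^{r_1}|w|^2$ for $r\geq r_1$. Summing over the harmonics gives \eqref{eq:flux}.
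\end{proof}

If $z$ is real and $f=0$, then $Qu=0$ by \eqref{eq:Green}, and so $u=0$ by uniqueness for \eqref{eq:Helm}. Thus $T_Q(z)$ is defined for all real $z$.

For smooth coefficients, the next lemma follows from Weyl's law with sharp remainder. We give a direct proof that covers Lipschitz coefficients.

\begin{lemma}[Counting quasimodes]\label{lem:count}
Let $\mathbb T=(\R/\Lambda\mathbb Z)^d$, and let $m$ be a real function on $\mathbb T$ with $C_0^{-1}\leq m\leq C_0$ and $|\nabla m|\leq C_0$. Let $h\leq\eta\leq C_0$. If $E\subset H^2(\mathbb T)$ is a subspace on which $\|(h^2\Delta+m)v\|\leq\eta\|v\|$, then $\dim E\leq C\eta h^{-d}$, where $C$ depends only on $d$, $\Lambda$, and $C_0$.
\end{lemma}

\begin{proof}
Take $\theta\in\Cc(\R^d;[0,1])$ equal to one on $\{|\xi|^2\leq4C_0\}$. For $v\in E$, let $w:=\theta(hD)v$, which is a trigonometric polynomial of degree $O(1/h)$. Since $\|h^2\Delta v\|\leq2C_0\|v\|$, we have $\|v-w\|\leq\|v\|/2$. So $v\mapsto w$ is injective, and $\dim E\leq Ch^{-d}$. We may therefore assume that $\eta\leq c_1$, with $c_1$ small. By Schur's test, $\|[m,\theta(hD)]\|\leq Ch$, and thus $\|(h^2\Delta+m)w\|\leq C\eta\|w\|$.

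Divide $\mathbb T$ into equal cubes of side $\ell\in[c_1h/(2\eta),c_1h/\eta]$. Their faces lie in $O(1/\ell)$ coordinate hyperplanes. The vanishing of $w$ and $\nabla w$ on all faces therefore amounts to $O(\ell^{-1}h^{1-d})=O(\eta h^{-d})$ linear conditions. It suffices to show that these conditions force $w=0$. If they hold, integration by parts on a cube with centre $x_0$ gives Rellich's identity
\[
\int\big(2m+(x-x_0)\cdot\nabla m\big)|w|^2=-2\Re\int(h^2\Delta+m)w\ \overline{\Big((x-x_0)\cdot\nabla w+\tfrac{d-2}2w\Big)} .
\]
Since $\ell\leq c_1$, summing over the cubes gives $\|w\|^2\leq C\eta(\ell/h+1)\|w\|^2\leq2Cc_1\|w\|^2$. Hence $w=0$ if $c_1$ is small.
\end{proof}

\begin{corollary}[Counting singular values]\label{cor:sv}
Let $z_0\in\R$ be such that $m=n+z_0\psi$ satisfies the bounds in Lemma \ref{lem:count}. Suppose that $|z-z_0|\leq h$ and that $T_Q(z)$ is defined. For $\eta>0$ in a bounded set, at most $C(\eta+h)h^{-d}$ singular values of $T_Q(z)$ are $\geq1/\eta$.
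\end{corollary}

\begin{proof}
If $f$ lies in the span of the corresponding right singular vectors, then $\|f\|\leq\eta\|v\|$. By \eqref{eq:v} and \eqref{eq:ext}, $\|P_{z_0}v\|\leq C(\eta+h)\|v\|$. The map $f\mapsto v$ is injective, and we apply Lemma \ref{lem:count} on a torus containing $B_{R+3}$.
\end{proof}

\section{Sharp bound on the number of poles (proof of Part (a) of Theorem \ref{thm:main})}\label{sec:poles}

If $z$ is a pole, then $P_zu=0$ has a non-zero outgoing solution, and so $1/z$ is an eigenvalue of $T(0)\psi$. Let $m$ be the number of eigenvalues of $T(0)\psi$ of modulus greater than $1/\rho$, counted with algebraic multiplicity. Let $s_1\geq s_2\geq\cdots$ be the singular values of $T(0)$, and put $M:=1+e\rho\|\psi\|_{L^\infty}$. By Weyl's inequality (A6), $e^m\leq\prod_{j\leq m}Ms_j$. By (A7), $s_1\leq e^{C/h}$. Corollary \ref{cor:sv}, with $z=z_0=0$, now gives
\[
m\leq\sum_j\log_+(Ms_j)=\int_0^M\#\{j:s_j\geq1/\eta\}\,\frac{d\eta}\eta
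\leq Ch^{-d}\int_{e^{-C/h}}^M\Big(1+\frac h\eta\Big)d\eta\leq C_1h^{-d}.
\]
This proves Part (a).

\section{Results about the dynamics on the trapped set}\label{sec:dyn}

From now on $(n,\psi)\in\cA$.

\begin{lemma}\label{lem:open}
The condition \eqref{eq:simple} implies the averaging condition. The pairs satisfying the averaging condition form an open subset of $\cA$ in the $C^1\times C^0$ topology.
\end{lemma}

\begin{proof}
Assume \eqref{eq:simple}. The sets $K\cap\{\pm I_T>0\}$ are compact and disjoint, and are invariant under the flow by continuity. Hence, for a large integer $m_0$, we have $\pm I_{m_0}\geq2$ on them. If $\epsilon$ is small, then each $\epsilon$-loop stays in one of the two sets, and, with indices read cyclically,
\[
\Big|I_{m_0}(\zeta_j)-\sum_{i=0}^{m_0-1}I_1(\zeta_{j+i})\Big|\leq1 .
\]
Averaging over $j$ shows that the mean has absolute value at least $1/m_0$.

Next, let $(n,\psi)$ satisfy the averaging condition with constant $\epsilon$, and let $(n_j,\psi_j)\to(n,\psi)$. By Gr\"onwall's inequality the flows converge locally uniformly. Any limit of points of the trapped sets $K_j$ thus lies on a ray that stays over $\overline{B_R}$, and so lies in $K$. Hence $K_j$ lies in any given neighbourhood of $K$ for large $j$. Replacing the points of an $\epsilon/2$-loop for $(n_j,\psi_j)$ by nearest points of $K$ then gives an $\epsilon$-loop for $(n,\psi)$, and changes the mean by $o(1)$, uniformly in the loop. So $(n_j,\psi_j)$ satisfies the condition with constant $\epsilon/2$.
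\end{proof}

The \emph{chain-recurrent set} $\cC$ consists of those $\zeta\in K$ that are the base point of an $\epsilon$-loop for every $\epsilon>0$. It is compact, because moving the base point of an $\epsilon$-loop slightly gives a $2\epsilon$-loop.

\begin{lemma}[Splitting of $\cC$]\label{lem:split}
Under the averaging condition, $\cC$ is the disjoint union of compact sets $\cC_+$ and $\cC_-$ with the following property. If $\mu$ is a flow-invariant probability measure on $K$ with $\mu(\cC_\mp)=0$, then $\pm\int\psi\,d\mu>0$.
\end{lemma}

\begin{proof}
Let $\epsilon$ be as in Definition \ref{def:avg}. All $\epsilon$-loops based at a given point have means of the same sign. Otherwise we could repeat two such loops suitable numbers of times, and obtain arbitrarily long $\epsilon$-loops on which the sum of $I_1$ stays bounded. Let $\cC_\pm$ be the set of points of $\cC$ at which this sign is $\pm$.

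Suppose that $\zeta,\zeta'\in\cC$ and $|\zeta-\zeta'|<\epsilon/2$. By changing the last point of an $\epsilon/2$-loop, we obtain $\epsilon$-chains from $\zeta$ to $\zeta'$ and from $\zeta'$ to $\zeta$. Insert between them many copies of an $\epsilon$-loop based at $\zeta'$. The result is an $\epsilon$-loop based at $\zeta$ whose mean has the sign belonging to $\zeta'$. Thus $\cC_+$ and $\cC_-$ are at distance at least $\epsilon/2$, and both are compact.

Let $\mu(\cC_-)=0$. By the Poincar\'e recurrence theorem, $\mu$-almost every $\zeta$ is recurrent for $\varphi_1$, and so lies in $\cC_+$. For such $\zeta$, the average $m^{-1}\sum_{j<m}I_1(\varphi_j(\zeta))$ is, for infinitely many $m$, the mean of an $\epsilon$-loop based at $\zeta$, and is then at least $\epsilon$. By Birkhoff's theorem, $\int\psi\,d\mu=\int I_1\,d\mu\geq\epsilon$. The other sign is treated in the same way.
\end{proof}

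The following lemma is Conley's construction of an attracting neighbourhood \cite{Co}.

\begin{lemma}\label{lem:b}
If $\zeta\in K\setminus\cC$, then there is a $b\in\Cc(T^*\R^d;[0,1])$ such that $b=0$ near $\zeta$, and $b\circ\varphi_1=1$ near $\{\zeta\}\cup(K\cap\supp b)$.
\end{lemma}

\begin{proof}
Choose $\epsilon$ such that no $\epsilon$-loop is based at $\zeta$, and let $U$ be the set of endpoints of $\epsilon$-chains starting at $\zeta$. Then $U$ is open in $K$, does not contain $\zeta$, and contains the compact set $\varphi_1(\overline U\cup\{\zeta\})$. Take $b=1$ near this compact set, with $K\cap\supp b\subset U$.
\end{proof}

\section{Bounds on the solution operator for real $z$ (proof of Part (b) of Theorem \ref{thm:main})}\label{sec:real}

In this section the averaging condition holds. For real $a\in\Cc(T^*B_R)$, we write $\Op_R(a):=\phi_0\Op(a)\phi_0$, where the real function $\phi_0\in\Cc(B_R)$ equals one near the projection of $\supp a$. This operator differs from $\Op(a)$ by a smoothing operator of size $O(h^\infty)$.

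\subsection{The problem with $\cC_-$ damped}

In this subsection $Q=\Op_R(q)$, where $q$ has no zero on $\cC_-$. If $\cC_-$ is empty, we allow $Q=0$.

\begin{lemma}[Positivity of $\psi$ on quasimodes]\label{lem:pos}
There is a $c_0\in(0,1)$ such that, if $h\leq c_0$, $|\Re z|\leq c_0$, and $|\Im z|\leq c_0h$, then every solution of \eqref{eq:damped} satisfies
\begin{equation}\label{eq:pos}
c_0\|v\|^2\leq\langle\psi u,u\rangle+c_0^{-1}h^{-2}\|f\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
If not, there is a sequence of solutions along which
\[
h\to0,\quad\Re z\to0,\quad\Im z=o(h),\quad\|v\|=1,\quad\|f\|=o(h),\quad\limsup\langle\psi u,u\rangle\leq0 .
\]
By \eqref{eq:Green}, $\|Qv\|\to0$ and $\cF\to0$. By \eqref{eq:ext} and \eqref{eq:flux}, $\|g\|=o(h)$, and then \eqref{eq:v} gives $\|P_{\Re z}v\|=o(h)$. By (A5), a subsequence has a defect measure $\mu$, which is a compactly supported invariant probability measure on $\Sigma$. It is therefore supported in $K$. Since $\int q^2\,d\mu=0$, we have $\mu(\cC_-)=0$. Lemma \ref{lem:split} gives $\lim\langle\psi u,u\rangle=\int\psi\,d\mu>0$, a contradiction.
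\end{proof}

We decrease $c_0$ so that also $c_0\|\psi\|_{L^\infty}\leq\frac12\min n$. Let $h$ and $z$ be as in Lemma \ref{lem:pos}, with $\Im z\geq0$. By \eqref{eq:Green} and \eqref{eq:pos},
\[
\Im\langle u,f\rangle\geq c_0(\Im z)\|v\|^2-h^{-1}\|f\|^2 .
\]
This gives uniqueness for $\Im z>0$. So $T_Q(z)$ is defined for all these $z$, and
\begin{equation}\label{eq:upper}
\Im T_Q(z)\geq-h^{-1},\qquad\|T_Q(z)\|\leq C/\Im z ,
\end{equation}
where $\Im A:=(A-A^*)/2i$.

\begin{lemma}[Kolmogorov's inequality for matrices]\label{lem:Kol}
Let $F$ be an $m\times m$ matrix function, holomorphic near the half-disc $\{|\lambda|\leq2,\ \Im\lambda\geq0\}$, with $\Im F\geq0$ on this half-disc. Then, with $C$ an absolute constant,
\[
\big|\{\lambda\in[-1,1]:\|F(\lambda)\|\geq t\}\big|\leq Cm\|F(i)\|/t\quad\text{ for all }t>0 .
\]
\end{lemma}

\begin{proof}
We have $\|(F+it)^{-1}\|\leq1/t$. Let $G:=F(F+it)^{-1}$. If $y=(F+it)x$, then $Gy=Fx$, and
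\[
\Re\langle Gy,y\rangle=\|Fx\|^2+t\Im\langle Fx,x\rangle\geq\|Gy\|^2 .
\]
The harmonic function $U:=\Re\tr G$ therefore satisfies $U\geq\|G\|^2$. If $\|Fx\|\geq t\|x\|$, then $\|y\|\leq2\|Gy\|$; thus $U\geq1/4$ wherever $\|F\|\geq t$. On the other hand, $U(i)\leq m\|F(i)\|/t$. The result follows because the harmonic measure of the half-disc at $i$ has density bounded below on $[-1,1]$.
\end{proof}

\begin{lemma}[Weak-type bound for the damped problem]\label{lem:weak}
Let $h\leq c_0$ and $r:=c_0h/4$. For all real $z_0$ with $|z_0|\leq c_0/2$ and all $t>0$,
\[
\big|\{z\in[z_0-r,z_0+r]:\|T_Q(z)\|>t\}\big|\leq Crh^{-d}/t .
\]
\end{lemma}

\begin{proof}
Let $w:=z_0+ir$, so that $\|T_Q(w)\|\leq C/h$ by \eqref{eq:upper}. Fix $\kappa>0$ with $\kappa\|\psi\|_{L^\infty}\leq1/2$. Let $\Pi$ be the orthogonal projection onto the span of the left and right singular vectors of $T_Q(w)$ with singular value at least $\kappa/h$. By Corollary \ref{cor:sv}, $\Pi$ has rank $O(h^{1-d})$. For $z\in[z_0-r,z_0+r]$ we have $|z-w|\leq h/2$, so \eqref{eq:resid} gives
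\[
\max\big\{\|(I-\Pi)T_Q(z)\|,\ \|T_Q(z)(I-\Pi)\|\big\}\leq C/h+\tfrac14\|T_Q(z)\| .
\]
Hence $\|T_Q(z)\|\leq2\|\Pi T_Q(z)\Pi\|+C/h$.

By \eqref{eq:upper}, Lemma \ref{lem:Kol} applies to
\[
F(\lambda):=\Pi\big(T_Q(z_0+r\lambda)+i/h\big)\Pi
\]
on the range of $\Pi$, and $\|F(i)\|\leq C/h$. This proves the result for $t\geq C'/h$, with $C'$ large. For smaller $t$ it is trivial.
\end{proof}

\subsection{An estimate away from the chain-recurrent set}

The term ``microsupported'' is defined in Appendix \ref{app}. Operators below may depend on $z$, with symbol estimates uniform in $z$.

\begin{lemma}\label{lem:away}
Let $Z\subset T^*\R^d$ be closed and disjoint from $\cC$. There is a $\rho>0$, depending on $Z$, such that the following holds for every $L>0$ and every $A$ microsupported in $Z$. If $z\in[-\rho,\rho]$, $h\leq1$, and $u$ solves \eqref{eq:damped} with $Q=0$, $\|v\|=1$, and $\|f\|\leq h$, then
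\[
\|Av\|\leq C\sigma,\qquad\text{where }\ \sigma^2:=h^{-1}\|f\|+h^L .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Green}, $\cF\leq\sigma^2\leq2$. Lemma \ref{lem:out} and \eqref{eq:v} therefore give
\begin{equation}\label{eq:sigma}
\|v\|_{L^2(|x|>R+1)}\leq C\sigma,\qquad\|g\|\leq Ch\sigma,\qquad\|P_zv\|\leq Ch\sigma .
\end{equation}
Let $U(t):=e^{-itP_z/h}$, and let $\varphi^z_t$ be the flow associated with $n+z\psi$.

\emph{Step 1: the case $Z\cap K=\emptyset$.} If $A$ is microsupported in $\{|x|\geq R+\frac72\}$, then $Av=O(h^\infty)$ by (A1). If $A$ is microsupported in $\{|x|\leq R+4\}$ and away from $\Sigma$, then the claim follows, for small $z$, from (A2) and \eqref{eq:sigma}. By a finite partition of unity, it remains to treat $A$ microsupported in a small neighbourhood of a point of $\Sigma\setminus K$. For some $t\in\R$ and all small $z$, the map $\varphi^z_t$ takes this neighbourhood into $\{|x|>R+4\}$. By (A1) and (A3), $U(t)AU(-t)v=O(h^\infty)$. Also
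\[
\|U(-t)v-v\|\leq|t|h^{-1}\|P_zv\|\leq C\sigma ,
\]
and the claim follows.

\emph{Step 2: the general case.} By Step 1 and a finite partition of unity, we may assume that $A$ is microsupported in a small neighbourhood of some $\zeta\in K\setminus\cC$. Take $b$ from Lemma \ref{lem:b}, and let $G$ be its anti-Wick quantisation (A4). Put
\[
G_t:=U(-t)GU(t),\qquad D:=G_1-G .
\]
For small $z$, we have $b=0$ and $b\circ\varphi_1^z=1$ on a fixed neighbourhood of $\zeta$. Thus $A=AD+O(h^\infty)$, and it suffices to show that $\|Dv\|\leq C\sigma$.

We have $0\leq G\leq I$, $0\leq G_1\leq I$, and
\[
D-D^2=(G_1-G_1^2)+(G-G^2)-(I-G_1)G-G(I-G_1).
\]
Therefore
\begin{equation}\label{eq:D}
\|Dv\|^2\leq\langle Dv,v\rangle+2\big|\langle(I-G_1)Gv,v\rangle\big| .
\end{equation}
By Lemma \ref{lem:b} and (A3), for small $z$ the operator $(I-G_1)G$ is microsupported in a fixed compact set disjoint from $K$. It thus equals $A'(I-G_1)GA'+O(h^\infty)$, for a self-adjoint $A'$ to which Step 1 applies. So the last term of \eqref{eq:D} is $O(\sigma^2)$.

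For the first term, we differentiate $\langle G_tv,v\rangle$ in $t$ and use $P_zv=f+g$, to obtain
\[
|\langle Dv,v\rangle|\leq\frac2h\sup_{0\leq t\leq1}|\langle f+g,G_tv\rangle| .
\]
Here $|\langle f,G_tv\rangle|\leq\|f\|\leq h\sigma^2$. Since $g$ is supported in $\{|x|\geq R+2\}$, (A1) and \eqref{eq:sigma} give
\[
|\langle g,G_tv\rangle|\leq\|g\|\big(\|v\|_{L^2(|x|>R+1)}+O(h^\infty)\big)\leq Ch\sigma^2 .
\]
Hence $\|Dv\|\leq C\sigma$. Only finitely many smallness conditions were imposed on $z$, and they depend only on $Z$.
\end{proof}

\subsection{Gluing the two damped problems}

Choose real $a_\pm,q_\pm\in\Cc(T^*B_R)$ such that
\begin{align*}
&a_\pm=1\text{ near }\cC_\pm,&&a_\pm=0\text{ near }\cC_\mp,\\
&q_\pm=0\text{ near }\cC_\pm,&&q_\pm=1\text{ near }\cC_\mp\cup\supp da_\pm .
\end{align*}
Let $X_\pm:=\Op_R(a_\pm)$ and $Q_\pm:=\Op_R(q_\pm)$. For real $z$, put
\[
M(z):=\max\big\{\|T_{Q_+}(z)\|,\ \|T_{Q_-}(z)\|,\ h^{-1}\big\}.
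\]

\begin{lemma}\label{lem:glue}
There is a $\rho>0$ such that, given $L>0$ and $\chi\in\Cc(\R^d)$, there are $C_4\geq1$ and $h_0>0$ with the following property. If $h\leq h_0$, $z\in[-\rho,\rho]$, and $M(z)\leq h^{-L}$, then $\|\chi\cR(k,z)\chi\|\leq C_4M(z)$.
\end{lemma}

\begin{proof}
Write $M=M(z)$. For $Q=Q_\pm$ and $S=T_Q(z)$, \eqref{eq:Green} gives $hS^*Q^*QS\leq\Im S$. It follows that $\|QS\|^2\leq M/h$ and $\|QSQ^*\|\leq1/h$. Since $\Im S\geq0$,
\[
\|(\Im S)Q^*\|^2\leq\|\Im S\|\,\|Q(\Im S)Q^*\|\leq M/h .
\]
As $SQ^*=(QS)^*+2i(\Im S)Q^*$, we conclude that
\begin{equation}\label{eq:sqrt}
\|T_{Q_\pm}(z)Q_\pm^*\|\leq3(M/h)^{1/2}.
\end{equation}

Now let $u$ solve \eqref{eq:damped} with $Q=0$. We claim that
\begin{equation}\label{eq:claim}
\|v\|\leq CM\|f\| .
\end{equation}
Since $M\geq h^{-1}$, we may assume that $\|v\|=1$ and $\|f\|\leq h$. Define $\sigma$ as in Lemma \ref{lem:away}, and put $\tau:=(hM)^{1/2}\sigma\geq\sigma$. The operators
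\[
A_\pm:=h^{-1}[P_z,X_\pm]-iQ_\pm X_\pm\qquad\text{and}\qquad I-X_+-X_-
\]
are microsupported in a fixed closed set disjoint from $\cC$. We take $\rho$ from Lemma \ref{lem:away} for this set.

We have $X_\pm g=0$ and, by the choice of $q_\pm$, $[P_z,X_\pm]=Q_\pm^*[P_z,X_\pm]+O(h^\infty)$. Hence
\[
(P_z-ihQ_\pm^*Q_\pm)X_\pm v=X_\pm f+hQ_\pm^*A_\pm v+O(h^\infty),
\]
with all terms supported in $B_R$. The function $X_\pm v$ has compact support, and so is outgoing. Applying $T_{Q_\pm}(z)$, and using \eqref{eq:sqrt} and Lemma \ref{lem:away}, we find that
\[
\|X_\pm v\|\leq CMh\sigma^2+C(hM)^{1/2}\sigma=C(\tau^2+\tau).
\]
Lemma \ref{lem:away} also gives $\|(I-X_+-X_-)v\|\leq C\tau$. Therefore $1\leq C(\tau^2+\tau)$, and so $\tau\geq c>0$. But
\[
\tau^2=M\|f\|+Mh^{L+1}\leq M\|f\|+h ,
\]
and \eqref{eq:claim} follows for small $h$.

Finally, let $f\in L^2(B_r)$, where $r\geq R$ and $\supp\chi\subset B_r$. Take $\phi_0\in\Cc(B_R)$ equal to one on the supports of $1-n$ and $\psi$. Then
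\[
\cR(k,z)f=(1-\phi_0)\cR_0f+\cR(k,z)f',\qquad f':=\phi_0f-[h^2\Delta,\phi_0]\cR_0f\in L^2(B_R),
\]
and $\|f'\|\leq C\|f\|$ by \eqref{eq:free}. The lemma follows from \eqref{eq:free}, \eqref{eq:ext}, and \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Part (b) of Theorem \ref{thm:main}]
Lemma \ref{lem:weak} applies to $Q_+$. It also applies to $Q_-$, after replacing $(\psi,z)$ by $(-\psi,-z)$, which interchanges $\cC_+$ and $\cC_-$. Use the same $c_0$ for both, and take $\rho\leq c_0/2$ as in Lemma \ref{lem:glue}.

If $h>h_0$, or if $t\leq C_4/h$, then $k^d/t$ is bounded below and \eqref{eq:weak} is trivial; here we may assume that $h_0\leq c_0$. Otherwise, suppose that $\|\chi\cR(k,z)\chi\|>t$. Since $t\leq h^{-L}$, Lemma \ref{lem:glue} shows that $M(z)>t/C_4$. Thus $\|T_{Q_\pm}(z)\|>t/C_4$ for one choice of sign. We cover $J$ by at most $1+|J|/r$ of the intervals in Lemma \ref{lem:weak}, and obtain \eqref{eq:weak}.

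For \eqref{eq:main}, take $J=(-\rho,\rho)$, $L=d+N+1$, and $t=C_2(2\rho+k_0^{-1})\delta^{-1}k^{d+N}$. Then $t\leq k^L$ for all $k$ outside a bounded range. In that range $\|\chi\cR(k,z)\chi\|$ is bounded, by continuity.
\end{proof}

\section{Construction of stable quasi-resonances (proof of Theorem \ref{thm:converse})}\label{sec:converse}

Rays project to geodesics of the metric $\mathsf g:=n\,dx^2$, with arclength $ds=2n\,dt$. We call a closed immersed curve \emph{generic} if it is embedded, or if $d=2$ and its only self-intersections are finitely many transversal double points. Fix $\theta\in\Cc((-1,1);[0,1])$ equal to one near $0$.

\subsection{Closing a loop}

\begin{lemma}\label{lem:close}
If the averaging condition fails, then, after an arbitrarily small $C^1\times C^0$ change of $(n,\psi)$ within $\cA$, the metric $\mathsf g$ has a generic closed geodesic $\gamma\subset B_R$ with $\int_\gamma(\psi/n)\,ds=0$.
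\end{lemma}

\begin{proof}
For each $\epsilon>0$ there is an $\epsilon$-loop $\zeta_0,\dots,\zeta_m$ whose mean lies in $(-\epsilon,\epsilon)$. Define a smooth closed curve by
\[
\gamma(j+t):=\theta(t)\,x(\varphi_t(\zeta_j))+(1-\theta(t))\,x(\varphi_{t-1}(\zeta_{j+1})),\qquad0\leq t\leq1,\quad0\leq j<m .
\]
On each unit interval, $\gamma$ is $O(\epsilon)$-close in $C^2$ to the projection of a trapped ray. So its geodesic curvature, and the mean of $\psi/n$ with respect to its arclength, are both $O(\epsilon)$, with constants independent of $m$. By general position, a $C^2$-small perturbation makes $\gamma$ generic and preserves these bounds.

At each double point, parametrise each branch by arclength $s$ from that point, and let $\gamma_0$ be the tangent geodesic. Then $|\partial_s^i(\gamma-\gamma_0)|\leq C\epsilon|s|^{2-i}$ for $i\leq2$ and small $s$. Replace $\gamma$ by $\gamma+\theta(s/\delta)(\gamma_0-\gamma)$. This change is $O(\epsilon)$ in $C^2$ and $O(\delta)$ in $C^1$, so it creates no new double points if $\delta$ is small. The curvature vector $\kappa(s)$ is still $O(\epsilon)$, and it now vanishes near the double points.

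Use the exponential map to label points near $\gamma$ by $(s,y)$, with $y$ normal to $\gamma$ at $\gamma(s)$. For small $\delta'$, the function $w:=\theta(|y|/\delta')\,\kappa(s)\cdot y$ is well defined and has $C^1$ norm $O(\epsilon)$. Along $\gamma$, it vanishes and has gradient $\kappa$. The curvature vector of $\gamma$ in the metric $e^{2w}\mathsf g$ is $e^{-2w}(\kappa-(\nabla_{\mathsf g}w)^\perp)=0$. We replace $n$ by $e^{2w}n$. Finally, we add to $\psi$ an $O(\epsilon)$ multiple of a fixed cut-off, equal to one near the projection of $K$, so that the integral vanishes.
\end{proof}

It is enough to prove Theorem \ref{thm:converse} for the pair given by Lemma \ref{lem:close}. Let $\ell$ be the length of $\gamma$, and let $(s,y)\in\R\times\R^{d-1}$ be Fermi coordinates for $\mathsf g$, defined by a parallel orthonormal normal frame. We call an object \emph{periodic} if it is well defined on the normal bundle of $\gamma$, that is, invariant under $s\mapsto s+\ell$ combined with the holonomy in $y$. In these coordinates,
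\begin{equation}\label{eq:Fermi}
\mathsf g^{ss}=1+M_0(s)y\cdot y+O(|y|^3),\qquad\mathsf g^{si}=O(|y|^2),\qquad\mathsf g^{ij}=\delta_{ij}+O(|y|^2),
\end{equation}
with $M_0$ real and symmetric. Dot products are bilinear in this section. Since $n^{-1}\Delta=\Delta_{\mathsf g}-\frac{d-2}2\mathsf g^{-1}(d\log n,d\,\cdot)$,
\[
n^{-1}\Delta s=b(s)+O(|y|),\qquad b:=-\tfrac{d-2}2(\log n\circ\gamma)' .
\]
Write $\psi/n=\psi_0(s)+\psi_1(s)\cdot y+O(|y|^2)$. As $\int_0^\ell\psi_0\,ds=0$, there is a real periodic $\vartheta$ with $2\vartheta'=\psi_0$.

Fix an arc $[0,4a]$, with $4a<\ell$, that contains no double point. We look for
\[
\widetilde n=n(1+N),\qquad\widetilde\psi=n\Psi,
\]
where $N=O(|y|^2)$ and $\Psi-\psi/n=O(|y|)$ are both supported over this arc. Only their Taylor series in $y$ matter below. Multiplying $N$ and $\Psi-\psi/n$ by $\theta(|y|/\delta)$ therefore costs nothing, and makes $\|\widetilde n-n\|_{C^1}+\|\widetilde\psi-\psi\|_{C^0}$ as small as we like.

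Let $\widetilde P_z:=-h^2\Delta-\widetilde n-z\widetilde\psi$. Then $\widetilde P_ze^{iS/h}=nEe^{iS/h}$ exactly when
\begin{equation}\label{eq:WKB}
\mathsf g^{-1}(dS,dS)-ihn^{-1}\Delta S=1+N+z\Psi+E .
\end{equation}

\subsection{The formal solution}

Give $y$ and $z$ weight one, and $h$ weight two. Let $\cV_j$ be the space of periodic polynomials in $(y,z,h)$ of weight $j$, with smooth complex coefficients depending on $s$.

\begin{lemma}\label{lem:formal}
There are real $N$ and $\Psi$ as above for which \eqref{eq:WKB} has a solution in formal power series in $(y,z,h)$ of the following form. The series $E=E(z,h)$ has constant, purely imaginary coefficients, and
\begin{gather*}
S=s+z\vartheta(s)+S_2+\sum_{j\geq3}S_j,\qquad S_j\in\cV_j\ \ (j\geq3),\\
S_2=\tfrac12\Gamma(s)\eta\cdot\eta+zY'(s)\cdot y+z^2\alpha(s)+h\beta(s),\qquad\eta:=y-zY(s).
\end{gather*}
Here $Y$ and $\alpha$ are real and periodic, $\Gamma$ is periodic and symmetric with positive-definite imaginary part, and $\beta(s+\ell)=\beta(s)-\beta_0$ with $\beta_0\in\R$.
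\end{lemma}

\begin{proof}
\emph{Step 1: the choice of $\Gamma$.} Near $[4a,\ell]$, the Riccati equation $\Gamma'+\Gamma^2+M_0=0$ has a symmetric solution $\Gamma=\Gamma_1+i\Gamma_2$, with $\Gamma_1,\Gamma_2$ real and $\Gamma_2>0$. Indeed, as usual one takes $\Gamma=Z'Z^{-1}$, where $Z''+M_0Z=0$ and $(Z,Z')=(I,iI)$ at one point; the conserved quantities $Z^TZ'-Z'^TZ=0$ and $Z^*Z'-Z'^*Z=2iI$ give the stated properties.

Fix $\omega>\pi/a$. Extend $\Gamma_2$ to a smooth periodic positive-definite matrix that is scalar on $[a,3a]$ and equals $\omega I$ on $[a,2a]$. Extend $\Gamma_1$ as the unique symmetric solution of
\begin{equation}\label{eq:Lyap}
\Gamma_2'+\Gamma_1\Gamma_2+\Gamma_2\Gamma_1=0 ,
\end{equation}
which is the imaginary part of the Riccati equation. Then $M:=-\Gamma'-\Gamma^2$ is real and symmetric, equals $M_0$ near $[4a,\ell]$, and equals $\omega^2I$ on $[a,2a]$. We take the quadratic part of $N$ to be $(M_0-M)y\cdot y$. Note that \eqref{eq:Lyap} gives
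\begin{equation}\label{eq:trace}
\tr\Gamma_1=-\tfrac12(\log\det\Gamma_2)' .
\end{equation}

On homogeneous polynomials in $\eta$ of degree $p\geq1$, the operator $\partial_s+\Gamma\eta\cdot\partial_\eta$ is a linear system of ordinary differential operators in $s$. Add to $\Gamma_2$ a non-negative scalar bump function, supported in $(2a,3a)$ and of integral $t$, and update $\Gamma_1$ and $M$ accordingly. This multiplies the monodromy of the system by $e^{-ipt}$. For $t$ outside a countable set, none of these monodromies has the eigenvalue one. We fix such a $t$. Then
\begin{equation}\label{eq:nonres}
\partial_s+\Gamma\eta\cdot\partial_\eta\ \text{ is invertible on periodic homogeneous polynomials of degree }p\geq1 .
\end{equation}

\emph{Step 2: weights at most two.} The terms of weight zero and one in \eqref{eq:WKB} balance, since $2\vartheta'=\psi_0$. Write $\Psi=\psi_0+\Psi_1\cdot y+O(|y|^2)$. By \eqref{eq:Fermi}, the equation of weight two is
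\[
2\partial_sS_2+\partial_yS_2\cdot\partial_yS_2+My\cdot y+z^2\vartheta'^2-ih(\tr\Gamma+b)=z\Psi_1\cdot y .
\]
Substituting the formula for $S_2$ and using $\Gamma'+\Gamma^2=-M$, we see that it holds if
\begin{equation}\label{eq:two}
\Psi_1=2(Y''+MY),\qquad2\alpha'=MY\cdot Y-|Y'|^2-\vartheta'^2,\qquad2\beta'=i(\tr\Gamma+b).
\end{equation}

Solve $2(Y''+M_0Y)=\psi_1$ near $[4a,\ell]$. Extend the solution to a real periodic $Y$ whose first component satisfies $Y_1(a)\neq Y_1(2a)$. Now add a real $f\in\Cc((a,2a))$ to $Y_1$. The integral $\int_0^\ell(MY\cdot Y-|Y'|^2)\,ds$ is a quadratic polynomial in $f$, with leading part $\int(\omega^2f^2-f'^2)\,ds$. This form takes both signs, because $\omega>\pi/a$. We can therefore choose $f$ so that the integral equals $\int_0^\ell\vartheta'^2ds$.

Define $\Psi_1$, $\alpha$, and $\beta$ by \eqref{eq:two}. Then $\alpha$ is periodic and $\Psi_1-\psi_1$ is supported in the arc. By \eqref{eq:trace}, $\beta$ has the stated property, with $\beta_0=\frac12\int_0^\ell\tr\Gamma_2\,ds$. We set $\Psi:=\psi/n+(\Psi_1-\psi_1)\cdot y$ near $\gamma$.

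\emph{Step 3: weights $j\geq3$.} Let $N_j$ and $E_j$ be the parts of $N$ and $E$ of weight $j$. By \eqref{eq:Fermi}, the equation of weight $j$ is
\begin{equation}\label{eq:hom}
\cD S_j=N_j+E_j+F_j,\qquad\cD:=2\partial_s+2\partial_yS_2\cdot\partial_y-ih\Delta_y,
\end{equation}
where $F_j\in\cV_j$ is determined by $\Psi$ and the terms of $S$ of lower weight. In the variables $(s,\eta)$,
\[
\cD=2(\partial_s+\Gamma\eta\cdot\partial_\eta)-ih\Delta_\eta .
\]
The last term lowers the degree in $\eta$. By \eqref{eq:nonres} and downward induction on this degree, each element of $\cV_j$ is the sum of an element of $\cD\cV_j$ and a polynomial in $(z,h)$ with constant coefficients.

To identify this polynomial, define
\[
[F]:=\frac1\ell\int_0^\ell\int_{\R^{d-1}}F\,W\,d\eta\,ds,\qquad W:=(\pi h)^{(1-d)/2}(\det\Gamma_2)^{1/2}e^{-\Gamma_2\eta\cdot\eta/h}.
\]
For $F\in\cV_j$, this is a polynomial in $(z,h)$ of weight $j$, and $[1]=1$. Since $h\nabla_\eta W=-2\Gamma_2\eta W$, the transpose of $\cD$ maps $W$ to $-2\big(\partial_sW+\nabla_\eta\cdot(\Gamma_1\eta W)\big)$. This vanishes, by \eqref{eq:Lyap} and \eqref{eq:trace}. So $[\,\cdot\,]$ annihilates $\cD\cV_j$, and \eqref{eq:hom} is solvable if and only if
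\[
[N_j]+E_j+[F_j]=0 .
\]

Take $N_j=f_j(s)y_1^j$, with $f_j\in\Cc((a,2a))$ real. For $s\in(a,2a)$, the variable $y_1$ is Gaussian under $W$, with mean $zY_1(s)$ and variance $h/(2\omega)$. Hence
\[
[N_j]=\sum_{0\leq2p\leq j}c_{jp}\,z^{j-2p}h^p\int f_j\,Y_1^{j-2p}\,ds,\qquad c_{jp}>0 .
\]
Since $Y_1$ is not constant on $(a,2a)$, its powers are linearly independent there. Thus $[N_j]$ can be any real polynomial in $(z,h)$ of weight $j$. We choose $f_j$ so that $[N_j]=-\Re[F_j]$, and put $E_j:=-i\Im[F_j]$. This completes the induction. Borel's lemma gives a smooth real $N$, supported over the arc, with the Taylor series just found.
\end{proof}

\subsection{From the formal solution to quasimodes}

Use Borel's lemma again to sum $\sum_{j\geq3}S_j$ to a smooth periodic function, and $E$ to a smooth, purely imaginary function of $(z,h)$. Then \eqref{eq:WKB} holds up to an error $O((|y|+|z|+h)^\infty)$. Let
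\[
h^{-1}=k_j:=(2\pi j+\beta_0)/\ell,\qquad j\in\mathbb N,
\]
so that $e^{iS/h}$ is periodic for every $z$. For a small fixed $\delta$, regard $u:=\theta(|y|/\delta)e^{iS/h}$ as a function on the normal bundle of $\gamma$. We pull back the Euclidean metric and the coefficients to $\{|y|<\delta\}$.

Let $0<\epsilon\leq1/2$, and let $z$ be real with $|z|\leq h^\epsilon$. All estimates below are uniform in such $z$. We have
\[
\Im S=\tfrac12\Gamma_2\eta\cdot\eta+O(h+|y|^3+|z|^3).
\]
Hence $\Im S\leq Ch^{2\epsilon}$ for $|y|\leq h^\epsilon$, while $\Im S\geq ch^\epsilon$ for $h^{\epsilon/2}\leq|y|\leq\delta$. In the second region, $e^{iS/h}$ and its derivatives are therefore $O(h^\infty)\|u\|$. For $|y|\leq h^{\epsilon/2}$, the error in \eqref{eq:WKB} is $O(h^\infty)$. Thus
\[
\|\widetilde P_zu-nEu\|=O(h^\infty)\|u\| .
\]
Now $\langle\widetilde P_zu,u\rangle$ is real and $E$ is purely imaginary. It follows that $E=O(h^\infty)$, and so $\|\widetilde P_zu\|=O(h^\infty)\|u\|$.

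Let $U\in\Cc(B_R)$ be the push-forward of $u$ to $\R^d$; near a double point it is the sum of two branches. Then $\|\widetilde P_zU\|=O(h^\infty)\|u\|$. For $|y|\leq h^{\epsilon/2}$ we have $h\nabla u=i(\nabla s+o(1))u$, and at a double point the two values of $\nabla s$ are linearly independent. Hence $\|h\nabla U\|\geq c\|u\|$. Since
\[
\|h\nabla U\|^2\leq C\|U\|^2+\|\widetilde P_zU\|\,\|U\| ,
\]
we obtain $\|U\|\geq c\|u\|$ for small $h$. Finally, $U=\widetilde\cR(k_j,z)\widetilde P_zU$, because $U$ has compact support. This proves Theorem \ref{thm:converse}.

\section{Optimality of the exponents (proof of Theorem \ref{thm:sharp})}\label{sec:sharp}

By scaling we may take $R=3$. Let $(r,\theta)$ be polar coordinates in the $(x_1,x_2)$-plane, and put
\[
\omega_j:=2^{1+(j-2)/(d-1)}\quad(2\leq j\leq d),\qquad V:=r^2+\frac1{2r^2}+\sum_{j=3}^d\omega_j^2x_j^2 .
\]
On the unit circle $\gamma$ of the $(x_1,x_2)$-plane, $2-V=1/2$. Choose a smooth $n>0$ that equals $2-V$ near $\gamma$, with $\supp(1-n)\subset B_2$. Choose $\psi\in\Cc(B_3;[0,1])$ with $\psi=1$ on $B_2$. Then the averaging condition holds and $\cC_-=\emptyset$.

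\emph{Step 1: quasimodes.} Let $m\in\mathbb N$ and $l=(l_2,\dots,l_d)\in\mathbb N_0^{d-1}$, and define $\nu$ by $h\nu=(\frac12+h^2m^2)^{1/2}$. In terms of Laguerre and Hermite polynomials, the function
\[
u_{m,l}:=e^{im\theta}r^\nu L^{(\nu)}_{l_2}(r^2/h)e^{-r^2/2h}\prod_{j=3}^dH_{l_j}\big((\omega_j/h)^{1/2}x_j\big)e^{-\omega_jx_j^2/2h}
\]
satisfies $(-h^2\Delta+V-2-z_{m,l})u_{m,l}=0$, where
\[
z_{m,l}:=2h\nu-2+h\sum_{j=2}^d\omega_j(2l_j+1).
\]
Fix a small $\kappa>0$. For large $\Lambda$, we restrict to
\[
k\in[\Lambda,(1+\kappa)\Lambda],\qquad m\in\mathcal M:=\mathbb N\cap2^{-1/2}[\Lambda,(1+\kappa)\Lambda],\qquad0\leq l_j\leq\kappa\Lambda .
\]
Then $h\nu=1+O(\kappa)$ and $z_{m,l}=O(\kappa)$. We take $\kappa$ so small that $|z_{m,l}|\leq\frac12\min\{\rho,c_0\}$, with $c_0$ from Lemma \ref{lem:pos} for $Q=0$. We also require that $V+h^2m^2r^{-2}-2-z_{m,l}\geq c>0$ outside a closed tube around $\gamma$, near which $n=2-V$.

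Let $\chi_1$ be a cut-off that is independent of $\theta$, vanishes on this tube, and equals one outside a slightly larger tube. Integration by parts gives $c\|\chi_1u_{m,l}\|^2\leq h^2\|(\nabla\chi_1)u_{m,l}\|^2$. Iterating with nested cut-offs shows that $u_{m,l}$ is $O(h^\infty)\|u_{m,l}\|$ in $L^2$ outside any larger tube. Cutting off and normalising, we obtain $v_{m,l}\in\Cc(B_2)$ with
\[
\|v_{m,l}\|=1,\qquad\|P_{z_{m,l}}v_{m,l}\|=O(h^\infty),
\]
uniformly in $m$ and $l$. Therefore
\begin{equation}\label{eq:lower}
\|T(z)\|\geq\big(|z-z_{m,l}|+O(h^\infty)\big)^{-1}\quad\text{ for }z\in\R .
\end{equation}

\emph{Step 2: separating the $z_{m,l}$.} Let $\omega=(\omega_2,\dots,\omega_d)$. For $0\neq q\in\mathbb Z^{d-1}$, the number $\omega\cdot q$ is a non-zero algebraic integer in $\mathbb Q(2^{1/(d-1)})$, with conjugates of size $O(|q|)$. Hence $|\omega\cdot q|\geq c|q|^{2-d}$, and the set
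\[
\mathcal S:=\{2\omega\cdot q:q\in\mathbb Z^{d-1},\ |q|_\infty\leq\Lambda\}
\]
is $c\Lambda^{2-d}$-separated. With $f_m(k):=2(k^2/2+m^2)^{1/2}$,
\[
k(z_{m,l}-z_{m',l'})=f_m(k)-f_{m'}(k)+2\omega\cdot(l-l').
\]

Call a pair $m\neq m'$ \emph{bad} for $k$ if $f_m(k)-f_{m'}(k)$ lies within $\epsilon\Lambda^{1-d}$ of $\mathcal S$, where $0<\epsilon<1$. The derivative of $f_m-f_{m'}$ has constant sign and size comparable to $|m-m'|/\Lambda$. So only $O(|m-m'|\Lambda^{d-2})$ points of $\mathcal S$ are relevant, and each accounts for a set of $k$ of measure $O(\epsilon\Lambda^{2-d}/|m-m'|)$. A given pair is thus bad for a set of $k$ of measure $O(\epsilon)$.

The interval of $k$ has length comparable to $\#\mathcal M$. Hence some $k$ in it has at most $C\epsilon\,\#\mathcal M$ bad pairs. We fix $\epsilon$ small and discard every $m$ that occurs in a bad pair. At least half of $\mathcal M$ remains. For this $k$, we are left with at least $ck^d$ numbers $z_{m,l}$ that are $ck^{-d}$-separated.

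By \eqref{eq:lower}, if $t\leq k^L$ and $k$ is large, then $\|T(z)\|>t$ for real $z$ within $1/(2t)$ of any of these numbers. This proves the lower bound on the measure, along a sequence $k_j$ obtained by letting $\Lambda\to\infty$.

\emph{Step 3: poles.} Let $z_*$ be one of the separated numbers, and put $r_0:=h^{d+1}$. It suffices to show that, for small $h$, $T$ has a pole in $\{|z-z_*|<r_0\}$, since these discs are disjoint. Suppose that it has none, and let $w:=z_*+ir_0/2$. By \eqref{eq:upper}, $\|T(w)\|\leq C/r_0$. By Corollary \ref{cor:sv}, $T(w)\psi=T_1+T_2$, where $T_1$ has rank $O(h^{-d})$ and $\|T_2\|\leq1$. In the disc, write
\[
I-(z-w)T(w)\psi=\big(I-(z-w)T_2\big)\big(I-H(z)\big).
\]
Then $H$ is holomorphic, with rank $O(h^{-d})$ and norm $O(1)$, and $H(w)=0$. By \eqref{eq:resid}, the left-hand side has the inverse $I+(z-w)T(z)\psi$.

Thus $\log|\det(I-H)|$ is harmonic in the disc and vanishes at $w$, and by (A6) it is at most $Ch^{-d}$. By Harnack's inequality, it is at least $-Ch^{-d}$ for $|z-z_*|\leq r_0/2$. By (A6) and \eqref{eq:resid}, $\log\|T(z)\|\leq Ch^{-d}$ there.

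Let $r_1:=r_0h^d$, and consider the subharmonic function $\log\|T\|$ on the lower half of the disc with centre $z_*+ir_1$ and radius $r_0/4$. On the diameter, it is at most $\log(C/r_1)$, by \eqref{eq:upper}. The semicircle has harmonic measure $O(r_1/r_0)=O(h^d)$ at $z_*$. Hence $\|T(z_*)\|\leq Ch^{-2d-1}$. This contradicts \eqref{eq:lower} and completes the proof of Theorem \ref{thm:sharp}.

\appendix

\section{Recap of the results used from semiclassical analysis and operator theory}\label{app}

A \emph{symbol} is a function on $T^*\R^d$ that is bounded together with all its derivatives, uniformly in $h$. We write $\Op$ for the semiclassical Weyl quantisation. An operator $A$ is \emph{microsupported} in a closed set $Z$ if $\|A-\Op(a)\|=O(h^\infty)$ for a symbol $a$ supported in $Z$. Such operators are bounded on $L^2$ uniformly in $h$.

For (A1)--(A5), see \cite[Chapters 4, 5, 11, and 13]{Zw}, \cite[Appendix E]{DZ}, and \cite{Rob}. In them $(n,\psi)\in\cA$, and the estimates are uniform for real $z$ and $t$ in bounded sets.

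\begin{enumerate}
\item[(A1)] \emph{Composition and pseudolocality.} If $A_1$ and $A_2$ are microsupported in $Z_1$ and $Z_2$, then $A_1A_2$ is microsupported in $Z_1\cap Z_2$. If $U_1,U_2\subset\R^d$ are at positive distance, then $1_{U_1}A_11_{U_2}=O(h^\infty)$. If $a\in\Cc(T^*\R^d)$, then $h^{-1}[P_z,\Op(a)]$ is microsupported in $\supp da$.

\item[(A2)] \emph{Ellipticity.} If $A$ is microsupported in $\{||\xi|^2-n-z\psi|\geq c\}$, with $c>0$, then $\|Av\|\leq C\|P_zv\|+O(h^\infty)\|v\|$ for $v\in H^2(\R^d)$.

\item[(A3)] \emph{Egorov's theorem.} Let $a$ be a symbol that is constant outside a fixed compact set and supported in $Z$. Then $e^{itP_z/h}\Op(a)e^{-itP_z/h}$ is microsupported in $\varphi^z_{-t}(Z)$, where $\varphi^z_t$ is the Hamiltonian flow of $|\xi|^2-n-z\psi$.

\item[(A4)] \emph{Anti-Wick quantisation.} For $b\in\Cc(T^*\R^d;[0,1])$, let $G:=\Op\big(b*(\pi h)^{-d}e^{-|\cdot|^2/h}\big)$. Then $0\leq G\leq I$, $G$ is microsupported in $\supp b$, and $I-G$ is microsupported in $\supp(1-b)$.

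\item[(A5)] \emph{Defect measures.} Let $h_j\to0$, and let $z_j\to0$ be real. Suppose that the $v_j$ are supported in a fixed compact set, with $\|v_j\|=1$ and $\|P_{z_j}v_j\|=o(h_j)$. Then there is a compactly supported, $\varphi_t$-invariant probability measure $\mu$ on $\Sigma$ such that, along a subsequence, $\langle\Op(a)v_j,v_j\rangle\to\int a\,d\mu$ for every $h$-independent symbol $a$.

\item[(A6)] \emph{Singular values and determinants} \cite[Chapters II and V]{GK}. If a compact operator has eigenvalues $\lambda_j$, ordered by decreasing modulus, and singular values $s_j$, then $\prod_{j\leq m}|\lambda_j|\leq\prod_{j\leq m}s_j$. If $H$ has rank at most $m$ and $I-H$ is invertible, then
\[
|\det(I-H)|\leq(1+\|H\|)^m,\qquad\|(I-H)^{-1}\|\leq\frac{(1+\|H\|)^m}{|\det(I-H)|}.
\]

\item[(A7)] \emph{The exponential bound} (\cite{Da} for $d\geq3$ and \cite{Sh} for $d=2$). If $1-n$ is real, Lipschitz, and compactly supported, then $\|1_{B_R}\cR(k,0)1_{B_R}\|\leq e^{Ck}$ for large $k$. By continuity, the same holds for all $k\geq k_0$, with $C$ depending on $k_0$.
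\end{enumerate}

\end{document}
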